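**A converse Schwartz–Soffer bound on random-field Ising critical scattering in dilute antiferromagnets**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibrium random-field Ising model (RFIM) scattering has been analyzed by assuming $\bar\eta=2\eta$, although only $\bar\eta\le2\eta$ is a theorem. We prove an inequality in the opposite direction, at every size and wave vector, for the Gaussian RFIM and for the site-diluted antiferromagnet in a uniform field. At a critical point it gives $\eta\le(4-d)/2+3\beta/(2\nu)$ and, with standard scaling, $2\eta-\bar\eta\le\beta/\nu$. This halves the previously allowed range. For the simulated $d=3$ value $\beta/\nu=0.014$, the RFIM exponent $\eta$ is confined between $0.514$ and $0.521$.

---

Critical scattering from the random-field Ising model (RFIM) has a thermal part, given by the susceptibility $\chi(q)$, and a disconnected part $\chi^{dis}(q)$ produced by the quenched disorder. An experiment on a dilute antiferromagnet in a field [1] measures only their sum, so extracting exponents requires some knowledge of how the two are related. Slanič, Belanger and Fernandez-Baca [2] obtained equilibrium line shapes on both sides of the transition in $Fe_{0.93}Zn_{0.07}F_2$ and fitted them with

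$$\chi(q)\propto\kappa^{\eta-2}f(q/\kappa),\qquad \chi^{dis}(q)\propto\kappa^{\bar\eta-4}g(q/\kappa),\tag{1}$$

where $\kappa\propto|t|^\nu$ is the inverse correlation length and $t$ is the reduced temperature. Assuming $\bar\eta=2\eta$ and $g=f^2$, they found $\nu=0.87\pm0.07$ and $\eta=0.20\pm0.05$. A different line shape later gave $\nu=1.20\pm0.05$ [3].

Ground-state simulations in $d=3$ have since given $\nu=1.38(10)$, $\eta=0.5153(9)$ and $2\eta-\bar\eta=0.0026(9)$ [4]. The functional renormalization group [5,6] and simulations in $d=4$ and $5$ [7] indicate that $\bar\eta=2\eta$ is not an identity, and Ref. [4] notes that its near validity in $d=3$ is unexplained. Schwartz and Soffer [8] proved $\chi^{dis}(q)\ge h_R^2\chi(q)^2$ for Gaussian fields of variance $h_R^2$, which gives $\bar\eta\le2\eta$. In the other direction, the best bound known to us for $d\le4$ is $\theta\le d/2$ [9,10], where $\theta=2+\eta-\bar\eta$ is the hyperscaling violation exponent. With the scaling relation $2\beta/\nu=d-4+\bar\eta$, these two bounds read

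$$0\le2\eta-\bar\eta\le2\beta/\nu .\tag{2}$$

Here we remove the factor of 2 on the right. The physical reason is that reversing a critical region of size $L$ turns over only $L^{d-\beta/\nu}$ spins, and only their fields enter the Imry–Ma energy. Similar counting is familiar from spin-glass droplets [11]. Our proof makes no use of droplets. It gives an exact finite-size inequality, which we also establish directly for the antiferromagnet without assuming that it belongs to the RFIM universality class.

We consider spins $s_i=\pm1$ on $N$ sites with

$$\mathcal H=-\sum_{i<j}J_{ij}\epsilon_i\epsilon_js_is_j-\sum_i\epsilon_ih_is_i,\qquad J_{ij}\ge0 .\tag{3}$$

In the Gaussian RFIM, all $\epsilon_i=1$ and $h_i=\bar h_i+h_Rz_i$, with independent standard normal $z_i$. The couplings and the fixed fields $\bar h_i$ are otherwise arbitrary.

In the antiferromagnet, written with one sublattice reversed, the $\epsilon_i$ are independent and equal 1 with probability $0<x<1$ and 0 otherwise. Nearest neighbors have coupling $J>0$. The fields on the two sublattices are $h_i=\pm H+h_s$, where $H>0$ and an optional staggered field $|h_s|\le H/2$ selects a phase. The lattice is hypercubic with $d\ge2$, or body centered as for the dominant exchange in $FeF_2$. It is periodic, with an even number $L\ge10$ of cells per side.

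We write $[\cdot]$ for the disorder average and $\langle\cdot\,;\cdot\rangle$ for the thermal covariance. For real weights $a_i$, let

$$m_i=\epsilon_i\langle s_i\rangle,\qquad \chi_{ij}=\frac{\epsilon_i\epsilon_j\langle s_i;s_j\rangle}{T},\qquad G_{ij}=[\chi_{ij}],\qquad X=\sum_ia_i\,(m_i-[m_i]).$$

Our main result is that, for every $T>0$ and every choice of weights,

$$\big[\,|X|^{3/2}\big]^2\;\le\;\Gamma\,Y,\qquad Y=\Big(\sum_{ij}G_{ij}|a_j|\Big)\Big(\sum_{ij}a_iG_{ij}a_j\Big).\tag{4}$$

For the Gaussian RFIM, $\Gamma=27h_R^2$, and the inequality also holds at $T=0$. For the antiferromagnet, $\Gamma$ is independent of $L$, $h_s$ and the weights. It is bounded on compact sets of $0<x<1$ and $J,H,T>0$, so it stays finite through the transition.

We use the FKG inequality [12] throughout. It states that, for ferromagnetic couplings and arbitrary fields, increasing functions of the spins have nonnegative covariance. It follows that the conditional mean of an increasing function increases with the spins held fixed. It also follows that the positive semidefinite matrix $\chi_{ij}$ has nonnegative entries. Below, $\|w\|$ is the Euclidean norm and $\|w\|_1=\sum_i|w_i|$.

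We treat the Gaussian case first. For $\tau>0$ put $\rho=(1-e^{-2\tau})^{-1/2}$, and let $P_\tau\Phi(z)$ be the average of $\Phi(e^{-\tau}z+z'/\rho)$ over an independent copy $z'$ of $z$. Then $[P_\tau\Phi]=[\Phi]$. With $D$ the gradient in $z$, two standard relations [13] hold for bounded $\Phi$:

$$[\Phi X]=2\int_0^\infty[DP_\tau\Phi\cdot DP_\tau X]\,d\tau,\tag{5}$$

$$\|DP_\tau\Phi\|^2\le e^{-2\tau}\rho^2\,P_\tau(\Phi^2).\tag{6}$$

The first is the integral of $\frac{d}{d\tau}[P_\tau\Phi\,P_\tau X]=-2[DP_\tau\Phi\cdot DP_\tau X]$. The second is Bessel's inequality, since integration by parts shows that $D_jP_\tau\Phi$ is $e^{-\tau}\rho$ times the average of $z_j'\Phi$.

Let $K_{ij}=P_\tau\chi_{ij}$. This matrix is symmetric and positive semidefinite, has nonnegative entries, and satisfies $[K]=G$. Since $D_jP_\tau m_i=e^{-\tau}h_RK_{ij}$ and $|m_i|\le1$, Eq. (6) bounds each of its rows:

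$$\sum_jK_{ij}^2\le\rho^2/h_R^2 .\tag{7}$$

Related Gaussian bounds on averaged correlations appear in Refs. [8,14].

The step that produces the power $3/2$ in Eq. (4) is the following. By Eq. (7), every vector $w$ satisfies $w\cdot Kw\le(\rho/h_R)\|w\|_1\|w\|$. For $w=Ka$, the Cauchy–Schwarz inequality for the form $K$ then gives

$$\|w\|^4=(w\cdot Ka)^2\le(w\cdot Kw)(a\cdot Ka)\le\frac{\rho}{h_R}\,\|w\|_1\|w\|\,(a\cdot Ka).\tag{8}$$

Now $\|w\|_1\le\sum_{ij}K_{ij}|a_j|$ and $DP_\tau X=e^{-\tau}h_Rw$, so

$$\|DP_\tau X\|^3\le e^{-3\tau}h_R^2\,\rho\,\Big(\sum_{ij}K_{ij}|a_j|\Big)(a\cdot Ka).\tag{9}$$

We take the square root, average over the disorder and apply Cauchy–Schwarz again. Since $[K]=G$,

$$\big[\|DP_\tau X\|^{3/2}\big]^{2/3}\le e^{-\tau}(h_R^2\rho Y)^{1/3}.$$

Finally, let $I=[|X|^{3/2}]$ and choose $\Phi=\mathrm{sgn}(X)|X|^{1/2}$, so that $[\Phi X]=I$. Equation (6) and Jensen's inequality give $[\|DP_\tau\Phi\|^3]^{1/3}\le e^{-\tau}\rho I^{1/3}$. Hölder's inequality in Eq. (5) yields

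$$I\le(h_R^2YI)^{1/3}\;2\!\int_0^\infty e^{-2\tau}\rho^{4/3}\,d\tau=3\,(h_R^2YI)^{1/3}.\tag{10}$$

This is Eq. (4) with $\Gamma=27h_R^2$. Because $G_{ij}=[z_jm_i]/h_R$, both sides converge as $T\to0$ by dominated convergence.

For the antiferromagnet, the row bound needs a different argument, because the $\epsilon_i$ are not fields conjugate to the spins. We keep a free spin on each vacant site, so that $m_i=\langle s_i\rangle$ everywhere. The letters $c$ and $C$ denote positive constants, which may change from line to line and have the uniformity stated for $\Gamma$.

Divide the lattice into boxes with 5 to 9 cells per side. For such a block $b$, let $\bar b$ consist of $b$ and its neighboring sites. Number the cells of $b$ from $(0,\dots,0)$. Let $p$ be the corner site of cell $(2,\dots,2)$, and let $y$ be a neighbor of $p$. We single out two occupation states of the block. In state 0, the vacancies are $p$ and all its neighbors except $y$. State 1 differs only in that $p$ is occupied, so that $p$ dangles from $y$. In both states the outer layer of cells is fully occupied and connected, and $y$ is joined to it along the ray from $p$ through $y$.

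We claim that for $i\in b$, $j\notin\bar b$ and arbitrary occupation numbers,

$$\langle s_i;s_j\rangle\le C\,\mathrm{sgn}(h_p)\,\big(m_j^{(1)}-m_j^{(0)}\big).\tag{11}$$

The superscript means that $b$ is put in that state while the other blocks are unchanged.

To prove this, let $\partial$ be the set of occupied sites of $\bar b\setminus b$. If it is empty, both sides vanish. Otherwise let $u$ be the conditional mean of $s_j$ given the spins on $\partial$. Fixing those spins decouples $b$ from $j$, so $u$ is an increasing function that does not depend on the state of $b$. Let $\Delta=u(+)-u(-)$ be its range, where $\pm$ denote the all-up and all-down configurations of $\partial$. In every state of the block,

$$\langle s_i;s_j\rangle=\langle s_i;u\rangle\le\Delta .$$

In state 0, let $v$ be the conditional mean of $s_y$ given the spins on $\partial$. Turning up one spin of $\partial$ raises the field on a site that is joined to $y$ by occupied sites of $b$. Two spins so joined have strictly positive covariance in any finite fields. Indeed, by FKG their covariance is at least its average conditional on all spins off a shortest connecting path, and this is the positive end-to-end covariance of a ferromagnetic chain. There are finitely many block shapes and boundary configurations, so each such flip raises $v$ by at least some $c$.

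Hence $v-c\mathbf 1_+$ is increasing, where $\mathbf 1_\pm$ are the indicators of the two extreme configurations. FKG gives

$$\langle s_y;s_j\rangle^{(0)}=\langle v;u\rangle^{(0)}\ge c\,\langle\mathbf 1_+;u\rangle^{(0)}\ge c\,\langle\mathbf 1_+\rangle^{(0)}\langle\mathbf 1_-\rangle^{(0)}\Delta .$$

The two probabilities are bounded below, since $\partial$ has bounded size and the local fields are bounded.

Occupying $p$ and summing over $s_p$ multiplies the Boltzmann weight by $\cosh((Js_y+h_p)/T)\propto e^{\lambda s_y}$. Here $\lambda$ has the sign of $h_p$, and $c\le|\lambda|\le C$. Therefore

$$m_j^{(1)}-m_j^{(0)}=\sinh\lambda\;\frac{\langle s_y;s_j\rangle^{(0)}}{\langle e^{\lambda s_y}\rangle^{(0)}} .$$

The last three displays prove Eq. (11).

Now let $P_\tau$ be the average over redrawing each block independently with probability $1-e^{-\tau}$. Let $D_b\Phi$ be $\Phi$ minus its average over the state of $b$. The $D_b$ are commuting orthogonal projections and $P_\tau=\exp(-\tau\sum_bD_b)$. Equation (5) therefore holds with $D=(D_b)$.

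Fix the starting configuration. Let $\Phi_b(\alpha)$ be the mean of $\Phi$ after redrawing, given that $b$ ends in state $\alpha$, and let $\omega_b(\Phi)$ be the range of $\Phi_b$. The blocks are independent, so the variances of the $\Phi_b$ add up to at most $P_\tau(\Phi^2)$. A block ends in its starting state with probability at least $c$, and in any other given state with probability at least $c(1-e^{-\tau})$. The variance of $\Phi_b$ is thus at least $c(1-e^{-\tau})\omega_b(\Phi)^2$, and

$$\sum_b\omega_b(\Phi)^2\le C\rho^2P_\tau(\Phi^2).\tag{12}$$

Since $|D_bP_\tau\Phi|\le e^{-\tau}\omega_b(\Phi)$, Eq. (6) holds with an extra factor $C$.

Set $K_{ij}=P_\tau\langle s_i;s_j\rangle$. Applying $P_\tau$ to Eq. (11) gives $K_{ij}\le C\omega_b(m_j)$ for $i\in b$ and $j\notin\bar b$. For fixed $j$, this omits only a bounded number of sites $i$, and for those $K_{ij}\le1$. Equation (12) now gives the row bound

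$$\sum_iK_{ij}^2\le C\rho^2 .\tag{13}$$

It remains to recover Eq. (9). Changing the state of $b$ reweights the Gibbs measure by a function of the spins in $\bar b$ that lies between 0 and $C$ and has thermal mean 1. Let $W_b$ be this function averaged over the new state. Writing $\hat M=\sum_ia_is_i$, we have

$$w_b\equiv D_bP_\tau X=-P_\tau\langle W_b;\hat M\rangle .$$

The functions $C\sum_{i\in\bar b}s_i\pm W_b$ are increasing. As in Newman's covariance inequality [15], FKG then implies

$$|\langle W_b;s_j\rangle|\le C\sum_{i\in\bar b}\langle s_i;s_j\rangle,\qquad|\langle W_b;W_{b'}\rangle|\le C\sum_{i\in\bar b,\;j\in\bar b'}\langle s_i;s_j\rangle .\tag{14}$$

The first bound gives $\|w\|_1\le C\sum_{ij}K_{ij}|a_j|$.

Put $V=\sum_bw_bW_b$, with the numbers $w_b$ held at their values in the starting configuration. Also put $\tilde w_i=\sum_{b:\,i\in\bar b}|w_b|$. Each $\bar b$ has bounded size and each site lies in boundedly many of them, so both norms of $\tilde w$ are at most $C$ times those of $w$. Cauchy–Schwarz, the second bound in Eq. (14), and Eq. (13) give

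$$\begin{aligned}\|w\|^4=\big(P_\tau\langle V;\hat M\rangle\big)^2&\le\big(P_\tau\langle V;V\rangle\big)(a\cdot Ka)\\&\le C(\tilde w\cdot K\tilde w)(a\cdot Ka)\le C\rho\,\|w\|_1\|w\|\,(a\cdot Ka).\end{aligned}$$

This is Eq. (9) with $C$ in place of $e^{-3\tau}h_R^2$. The argument leading to Eq. (10) now applies, with the finite integral $\int_0^\infty e^{-\tau}\rho^{4/3}d\tau$. It proves Eq. (4) with $G_{ij}$ replaced by $[K_{ij}]=TG_{ij}+(1-x)\delta_{ij}$.

The last term comes from the free spins and can be absorbed into $\Gamma$. Given the spins of one sublattice, those of the other are independent, with variances at least $c$. Applying this to each sublattice gives $a\cdot Ga\ge c\|a\|^2$. In particular $G_{ii}\ge c$, so $\sum_{ij}G_{ij}|a_j|\ge c\|a\|_1$. This completes the proof of Eq. (4).

The first consequence concerns a periodic sample with no symmetry-breaking field. Let $m=N^{-1}\sum_im_i$, $\mu=[|m|]$ and $\chi=N^{-1}\sum_{ij}G_{ij}$. Spin reversal, combined in the antiferromagnet with a translation that exchanges the sublattices, gives $[m]=0$. Taking all $a_i=1$ in Eq. (4) and using $[|X|]^3\le[|X|^{3/2}]^2$, we obtain

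$$N\mu^3\le\Gamma\chi^2 .\tag{15}$$

For Gaussian fields, this and the Schwartz–Soffer inequality bound the susceptibility on both sides:

$$\frac{N\,[|m|]^3}{27}\;\le\;h_R^2\chi^2\;\le\;N\,[m^2].$$

Suppose that at the critical point $\mu=L^{-\beta/\nu+o(1)}$ and $\chi=L^{2-\eta+o(1)}$. With no further hypothesis, Eq. (15) gives, for both models,

$$\eta\le\frac{4-d}{2}+\frac{3\beta}{2\nu}.\tag{16}$$

The earlier bound $\theta\le d/2$ has $2\beta/\nu$ as the last term. The conclusion is the same if the absolute value in $\mu$ is taken inside the thermal average. That increases $\mu$ by at most $(T\chi/N)^{1/2}$, which is negligible beside $(\Gamma\chi^2/N)^{1/3}$.

The power 3 in Eq. (15) cannot be lowered for general ferromagnets. At $T=0$, lock $k\ge N^{2/3}$ spins together by couplings tending to infinity, and leave the others uncoupled. Then $\mu\ge k/N$ and $h_RN\chi=\sqrt{2/\pi}\,(k^{3/2}+N-k)$, so $h_R^2\chi^2\le(8/\pi)N\mu^3$. Any better exponent must use the geometry of the lattice.

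The second consequence concerns the line shape. Take a cube of side $\ell$ containing $n$ sites. Let $a_i=\cos(q\cdot r_i+\varphi)$ inside it and $a_i=0$ outside, and include a uniform average over $\varphi$ in $[\cdot]$. Define

$$\chi_\ell(q)=\frac1n\sum_{i,j\in\text{cube}}G_{ij}\cos\big(q\cdot(r_i-r_j)\big),$$

and define $\chi^{dis}_\ell(q)$ in the same way from $[m_im_j]-[m_i][m_j]$. These are the two line shapes folded with a resolution function of width $1/\ell$. Let $\chi$ now be the mean of $\sum_jG_{ij}$ over sites $i$ of the cube, which is the bulk susceptibility.

We have $[X^2]=n\chi_\ell^{dis}(q)/2$, and the average of $Y$ over $\varphi$ is at most $n^2\chi\,\chi_\ell(q)/2$. Hölder's inequality gives $[X^2]^3\le U[|X|^{3/2}]^4$, where $U=[X^4]/[X^2]^2$ is the Binder ratio. Averaging Eq. (4) over $\varphi$ and using Jensen's inequality, we find

$$\chi^{dis}_\ell(q)^3\le2\,\Gamma^2\,U\,n\,\chi^2\,\chi_\ell(q)^2 .\tag{17}$$

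This holds at every $q$ and $\ell$, above and below the transition. It survives the thermodynamic limit and the removal of a symmetry-breaking field, since $\Gamma$ is uniform.

Now take $q=0$ and $\ell\approx1/\kappa$. Assume the scaling forms (1), with arbitrary $f$ and $g$, and assume as in standard scaling that $U$ stays bounded at this length. Comparing powers of $\kappa$ gives $3(4-\bar\eta)\le d+4(2-\eta)$, or

$$\bar\eta\ge\frac{4\eta+4-d}{3}.\tag{18}$$

With $2\beta/\nu=d-4+\bar\eta$, either Eq. (16) or Eq. (18) becomes

$$2\eta-\bar\eta\le\frac\beta\nu,\qquad\text{equivalently}\qquad\theta\le\frac12\Big(d-\frac\beta\nu\Big).\tag{19}$$

In particular, $\theta=d/2$ is impossible whenever $\beta>0$.

Table I compares Eq. (19) with published exponents. The ground-state results satisfy it. In $d=3$ they give $\beta/\nu=0.014$, for which Eq. (16) and the Schwartz–Soffer inequality require $0.514\le\eta\le0.521$. Equation (2) allowed values up to $0.528$. An independent check comes from the magnetization data of Middleton and Fisher [10], who found $\beta/\nu=0.012\pm0.004$. Their central value gives $0.512\le\eta\le0.518$, which contains the directly computed $0.5153(9)$.

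The functional renormalization group values $\eta\simeq0.57$ and $\bar\eta\simeq1.08$ in $d=3$ [5] satisfy Eq. (2) but violate Eq. (19), even allowing for rounding. The new bound therefore detects a truncation error that the earlier bounds did not.

The neutron values $\eta=0.20$ and $\bar\eta=0.40$ of Ref. [2] violate Eq. (18). They already conflict with Eq. (2), and a related conflict was noted in Ref. [4]. They should be regarded as effective exponents, a possibility raised in Ref. [2]. The assumption $\bar\eta=2\eta$ made there, however, now has a controlled asymptotic error. For $d=3$ and $\eta=0.5153$, Eq. (18) gives $2\eta-\bar\eta\le(2\eta-1)/3\approx0.010$. With $\nu=1.38$, a power of $\kappa$ with this exponent changes by only 7% over the experimental range $10^{-4}<|t|<10^{-2}$.

In summary, we have bounded the disconnected scattering from above by the thermal susceptibility, in the Gaussian RFIM and in the dilute antiferromagnet in a field. Equations (4), (15) and (17) are unconditional. Their translation into exponents assumes the power laws stated above and halves the range previously allowed for $2\eta-\bar\eta$. The bounds do not determine $\nu$ or the amplitude ratios, and they do not establish $g=f^2$. Future $d=3$ fits can replace the assumption $\bar\eta=2\eta$ by the interval $(4\eta+1)/3\le\bar\eta\le2\eta$, whose lower end is derived here and whose upper end is the Schwartz–Soffer bound for the RFIM class.

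**TABLE I.** Published exponents and the two upper bounds on $2\eta-\bar\eta$, evaluated with $2\beta/\nu=d-4+\bar\eta$.

| Method | $d$ | $\eta$ | $\bar\eta$ | $2\eta-\bar\eta$ | Eq. (2) | Eq. (19) |
|---|---|---|---|---|---|---|
| Ground states [4,7] | 3 | 0.5153(9) | 1.028(2) | 0.0026(9) | 0.028 | 0.014 |
| Ground states [7] | 4 | 0.1930(13) | 0.3538(35) | 0.0322(23) | 0.354 | 0.177 |
| Functional RG [5] | 3 | 0.57 | 1.08 | 0.06 | 0.08 | 0.04 (violated) |
| Functional RG [5] | 4 | 0.24 | 0.40 | 0.08 | 0.40 | 0.20 |

---

[1] S. Fishman and A. Aharony, J. Phys. C **12**, L729 (1979); J. L. Cardy, Phys. Rev. B **29**, 505 (1984).

[2] Z. Slanič, D. P. Belanger and J. A. Fernandez-Baca, Phys. Rev. Lett. **82**, 426 (1999).

[3] F. Ye *et al.*, J. Magn. Magn. Mater. **272**, 1298 (2004).

[4] N. G. Fytas and V. Martín-Mayor, Phys. Rev. Lett. **110**, 227201 (2013).

[5] M. Tissier and G. Tarjus, Phys. Rev. Lett. **107**, 041601 (2011).

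[6] G. Tarjus, I. Balog and M. Tissier, EPL **103**, 61001 (2013).

[7] N. G. Fytas, V. Martín-Mayor, M. Picco and N. Sourlas, Phys. Rev. Lett. **116**, 227201 (2016); Phys. Rev. E **95**, 042117 (2017).

[8] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[9] D. S. Fisher, Phys. Rev. Lett. **56**, 416 (1986).

[10] A. A. Middleton and D. S. Fisher, Phys. Rev. B **65**, 134411 (2002).

[11] Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975); A. J. Bray and M. A. Moore, Phys. Rev. Lett. **58**, 57 (1987).

[12] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[13] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[14] S. Chatterjee, Commun. Math. Phys. **337**, 93 (2015).

[15] C. M. Newman, Commun. Math. Phys. **74**, 119 (1980).
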